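\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Av}{\mathsf{Av}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\lab}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}_{\max}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Next}{\bigcirc}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\W}{\mathbin{\mathcal{W}}}
\newcommand{\one}{\langle\!\langle 1\rangle\!\rangle}
\newcommand{\both}{\langle\!\langle 1,2\rangle\!\rangle}
\newcommand{\almost}{\langle\mathsf{Almost}\rangle}
\newcommand{\positive}{\langle\mathsf{Positive}\rangle}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{An Elementary Proof that Combined Simulation\\ Characterizes Qualitative pCTL$^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the refinement of finite Markov decision processes with respect to
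properties that hold with probability~1 or with positive probability.
Chatterjee, Chmel\'ik and Daca showed that the preorder induced by the
qualitative fragment of pCTL$^*$ is combined simulation, and is therefore
computable in quadratic time. Their argument passes through deterministic parity
automata and $\mu$-calculus descriptions of winning regions. We give a short,
self-contained proof that needs neither. It builds the strategy in the simulating
process directly: try to imitate a finite word, and try again when chance
interferes. Beyond basic probability, the only result it quotes is Ramsey's
theorem for pairs.
\end{abstract}

\section{Introduction}

\noindent{\bf Qualitative refinement.}
A Markov decision process (MDP) mixes the choices of a controller with random
choices. The logic QCTL$^*$, the qualitative fragment of pCTL$^*$, states that
the controller can achieve a temporal goal almost surely, or with positive
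probability. A state $s$ lies below a state $s'$ in the induced preorder if every
formula true at $s$ is true at $s'$.

\head{Combined simulation.}
Chatterjee, Chmel\'ik and Daca~\cite{CCD14} (journal version~\cite{CCD15})
described this preorder without probabilities. View an MDP as a game in which an
opponent makes the random choices. A \emph{combined simulation} is one relation
that is both a simulation~\cite{Milner} and an alternating
simulation~\cite{AHKV}. Their main theorem says that the largest such relation
$\C$ satisfies
\[
\C \;=\; {\preccurlyeq_C} \;=\; {\preccurlyeq_C^*} \;=\;
{\preccurlyeq_Q} \;=\; {\preccurlyeq_Q^*}
\]
and is computable in quadratic time (Theorems 2--6 of the arXiv version
of~\cite{CCD14}). The four preorders are induced by the game logics C-ATL and
C-ATL$^*$ and by the probabilistic logics QCTL and QCTL$^*$. The theorem is the
basis of their abstraction-refinement method for MDPs, which we do not revisit.

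\head{The difficulty and the earlier proof.}
The hard inclusion is $\C\subseteq{\preccurlyeq_Q^*}$. A winning strategy cannot
simply be copied along the relation. For example, it may visit a bad state
whenever the observed frequency of heads is far from $1/2$. This happens finitely
often with a fair coin, but infinitely often with a sufficiently biased one.

The proof in~\cite{CCD14} translates formulas instead. It maps QCTL to C-ATL one
operator at a time, using a nested fixpoint for almost-sure until~\cite{dAHK} and
a result on positive safety~\cite{CDH}. For QCTL$^*$ it sketches a further
reduction, modeled on~\cite[Theorem~7.1]{CDFL}. That reduction turns a path
formula into a deterministic parity automaton, invokes the $\mu$-calculus
solution of qualitative parity objectives~\cite{CdAH}, and unrolls the fixpoints.

\head{Our contributions.}
We prove the whole theorem without these tools.
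\begin{enumerate}
\item We prove $\C\subseteq{\preccurlyeq_Q^*}$ by constructing strategies.
Ramsey's theorem cuts a typical winning play into interchangeable blocks. In the
simulating MDP, the controller reproduces such blocks by repeated attempts. One
argument covers all path formulas and both quantifiers, so QCTL needs no separate
treatment.
\item We obtain the converse for all four logics from one lemma, which shows
that the logical preorder is itself a combined simulation. No auxiliary game and
no induction on rounds are needed.
\end{enumerate}

\head{Related works.}
The ingredients are classical, and our contribution is their combination into a
direct proof. Lemma~\ref{lem:profile} joins the tableau of Vardi and
Wolper~\cite{VW} with B\"uchi's congruence~\cite{Buchi}. The Ramsey factorization
in Lemma~\ref{lem:good} is also B\"uchi's, and the regrouping of its blocks is
close to an idea of Choueka~\cite{Choueka}. Lemma~\ref{lem:fair} is a form of the
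end-component lemma~\cite{CY,dA} and of the $\alpha$-fairness of Pnueli and
Zuck~\cite{PZ}. Repeated attempts are a standard device for almost-sure
reachability~\cite{HSP}. Our strategies have two stages, like the
limit-deterministic automata of~\cite{Vardi,CY}, and Hahn et al.~\cite{Hahn}
transfer strategies along simulations between such automata. We use no theorem
about these automata. Lemma~\ref{lem:converse} is the argument of Hennessy and
Milner~\cite{HM}. The strategy copying for games and the algorithm are
essentially those of~\cite{CCD14}, and are included to make the proof complete.

\head{Organization of the paper.}
Section~\ref{sec:games} fixes notation for games, and Section~\ref{sec:sim}
proves the results about them. Section~\ref{sec:mdp} defines MDPs and their
logics. Section~\ref{sec:main} contains the new argument and the main theorem.

\section{Games and Their Temporal Logics}
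\label{sec:games}

\noindent{\bf Notations.}
We fix a finite non-empty set $\AP$ of propositions. The last letter of a word
$u\in S^+$ is $\last(u)$.

\head{Games.}
A \emph{game} $G$ has a finite set $S$ of states and a labeling
$\lab:S\to2^{\AP}$. Each state $s$ has a finite non-empty set $\Av(s)$ of
actions, and each $a\in\Av(s)$ has a non-empty set $\delta(s,a)\subseteq S$ of
outcomes. At $s$, Player~1 picks $a\in\Av(s)$ and Player~2 picks
$t\in\delta(s,a)$. Any such $t$ is a \emph{successor} of $s$. The size of the
game is $|G|=\sum_s\sum_{a\in\Av(s)}|\delta(s,a)|$. Primed symbols refer to a
second game $G'$.

A \emph{path} is a sequence of states in which each state is followed by a
successor, and a \emph{play} is an infinite path. A \emph{strategy} $\sigma$ of
Player~1 maps each finite path $h$ to an action in $\Av(\last(h))$. A path
$s_0s_1\cdots$ is \emph{consistent} with $\sigma$ if
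$s_{i+1}\in\delta(s_i,\sigma(s_0\cdots s_i))$ at every step. Leaving actions out
of paths loses nothing: formulas do not mention them, and a strategy can
recompute its own earlier actions.

\head{Syntax and semantics.}
State formulas $\psi$ and path formulas $\varphi$ are given by
\begin{align*}
\psi &::= q \mid \neg q \mid \psi\vee\psi \mid \psi\wedge\psi \mid \mathrm{PQ}(\varphi),\\
\varphi &::= \psi \mid \varphi\vee\varphi \mid \varphi\wedge\varphi \mid
\Next\varphi \mid \varphi\U\varphi \mid \varphi\W\varphi,
\end{align*}
where $q\in\AP$ and $\mathrm{PQ}$ is a path quantifier. The operators next,
until and weak until have their usual meaning. We evaluate path formulas on all
words in $S^\omega$, whether or not they are plays; a state formula holds on a
word if it holds at the first letter.

The fragment C-ATL$^*$ of alternating-time temporal logic~\cite{AHK} has two
quantifiers:
\begin{itemize}
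\item $s\models\one(\varphi)$ if, for some strategy, all consistent plays from
$s$ satisfy $\varphi$;
\item $s\models\both(\varphi)$ if some play from $s$ satisfies $\varphi$.
\end{itemize}
In C-ATL, each temporal operator stands directly under a quantifier.

\head{Logical preorders.}
For a set $\F$ of state formulas and $(s,s')\in S\times S'$, write
$s\preccurlyeq_\F s'$ if every formula of $\F$ true at $s$ is true at $s'$. For
C-ATL and C-ATL$^*$ we write $\preccurlyeq_C$ and $\preccurlyeq_C^*$.

\section{Combined Simulation and Its Computation}
\label{sec:sim}

\noindent{\bf Combined simulation.}
A relation $R\subseteq S\times S'$ is a \emph{combined simulation} if every
$(s,s')\in R$ satisfies the following.
\begin{description}
\item[(Lab)] $\lab(s)=\lab'(s')$.
\item[(Sim)] Each successor $t$ of $s$ has a successor $t'$ of $s'$ with
$(t,t')\in R$.
\item[(Alt)] For each $a\in\Av(s)$ there is $a'\in\Av'(s')$ such that each
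$t'\in\delta'(s',a')$ has some $t\in\delta(s,a)$ with $(t,t')\in R$.
\end{description}
The union $\C$ of all combined simulations is again one. Two states are
\emph{related} if they form a pair of $\C$, and two words are related if they are
related letter by letter. By (Sim), if $s$ and $s'$ are related, then every path
from $s$ is related to some path from $s'$.

A state formula $\psi$ is \emph{preserved} if $s\models\psi$ implies
$s'\models\psi$ for all $(s,s')\in\C$. Literals are preserved by (Lab), and
conjunctions and disjunctions of preserved formulas are preserved. The next two
lemmas apply to any choice of path quantifiers.

\begin{lemma}\label{lem:mono}
Suppose that all state subformulas of a path formula $\varphi$ are preserved.
If $z\in S^\omega$ satisfies $\varphi$ and is related to $z'$, then $z'$
satisfies $\varphi$.
\end{lemma}
\begin{proof}
Use induction on $\varphi$. Corresponding suffixes of $z$ and $z'$ are related,
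and $\vee,\wedge,\Next,\U,\W$ are monotone in their arguments. \qed
\end{proof}

\begin{lemma}\label{lem:converse}
Let $\F$ contain the literals and be closed under $\wedge$ and $\vee$. Suppose
that for each $\psi\in\F$ it contains formulas equivalent to $\one(\Next\psi)$
and $\both(\Next\psi)$. Then ${\preccurlyeq_\F}\subseteq\C$.
\end{lemma}
\begin{proof}
Fix $t\in S$. For each $t'\in S'$ with $t\not\preccurlyeq_\F t'$, choose a
formula of $\F$ true at $t$ and false at $t'$. Let $\chi_t$ be the conjunction of
these formulas, or $q\vee\neg q$ if there are none. Then $t\models\chi_t$, and
$t'\models\chi_t$ implies $t\preccurlyeq_\F t'$.

Let $s\preccurlyeq_\F s'$. The literals give (Lab). For each successor $t$ and
each action $a$ of $s$, the formulas
\[
\both(\Next\chi_t)\qquad\text{and}\qquad
\one\Big(\Next\bigvee_{t\in\delta(s,a)}\chi_t\Big)
\]
hold at $s$, hence at $s'$. The first gives (Sim) and the second gives (Alt) for
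the relation $\preccurlyeq_\F$. So this relation is a combined simulation. \qed
\end{proof}

\begin{theorem}\label{thm:games}
Any two games satisfy $\C={\preccurlyeq_C^*}={\preccurlyeq_C}$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:converse} gives
${\preccurlyeq_C^*}\subseteq{\preccurlyeq_C}\subseteq\C$. We show by induction
that all C-ATL$^*$ state formulas are preserved. Let $(s,s')\in\C$, and let the
state subformulas of $\varphi$ be preserved.

A play from $s$ that satisfies $\varphi$ is related to a play from $s'$. By
Lemma~\ref{lem:mono}, $\both(\varphi)$ is therefore preserved.

Now let $\sigma$ witness $s\models\one(\varphi)$. Playing from $s'$, Player~1
maintains a path $h$ from $s$ that is consistent with $\sigma$ and related to the
history in $G'$. She plays the action $a'$ that (Alt) provides for $a=\sigma(h)$.
When Player~2 picks $t'$, she extends $h$ by a state $t\in\delta(\last(h),a)$
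related to $t'$. Every resulting play is related to a play consistent with
$\sigma$, and so satisfies $\varphi$ by Lemma~\ref{lem:mono}. \qed
\end{proof}

\begin{theorem}\label{thm:time}
A graph algorithm computes $\C$ in time $O(|G|\cdot|G'|)$.
\end{theorem}
\begin{proof}
Write the three conditions on a pair $(s,s')$ as the Boolean expression
\[
\big(\lab(s)=\lab'(s')\big)\;\wedge\;
\bigwedge_{a,t}\bigvee_{a',t'}X_{t,t'}\;\wedge\;
\bigwedge_{a}\bigvee_{a'}\bigwedge_{t'}\bigvee_{t}X_{t,t'},
\]
where $a\in\Av(s)$, $t\in\delta(s,a)$, $a'\in\Av'(s')$ and
$t'\in\delta'(s',a')$. Identify the variable $X_{s,s'}$ with the top gate of this
expression. The result is a graph of gates of total size $O(|G|\cdot|G'|)$.

Mark the failed label tests. Then mark an $\wedge$-gate once one input is marked,
and an $\vee$-gate once all inputs are marked. With a counter at each
$\vee$-gate, every edge is processed at most once, as in~\cite{DG}. By induction
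on the order of marking, each marked gate is false when the variables are
interpreted by $\C$. Hence no pair of $\C$ is marked. At termination, each
unmarked gate is true when the variables are interpreted by the set of unmarked
pairs. Hence that set is a combined simulation, and it equals $\C$. \qed
\end{proof}

\section{MDPs and Their Qualitative Logics}
\label{sec:mdp}

\noindent{\bf MDPs.}
We present an MDP together with its two-player interpretation. An \emph{MDP} is a
game whose states are split into Player-1 states and probabilistic states. At a
Player-1 state, every action has exactly one outcome. A probabilistic state $s$
has a single action $\bot$ and a probability distribution with support
$\delta(s,\bot)$, from which the next state is drawn. A state $s$ and a strategy
$\sigma$ determine a probability measure $\Pr_s^\sigma$ on plays. The notions of
Section~\ref{sec:sim} apply to the underlying game.

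\begin{remark}
In~\cite{CCD14} the two-player interpretation marks Player-1 states with a
proposition $\mathsf{turn}$. We count it as part of the labeling, so that all the
logics may use it. Our proof works for every labeling, with or without this
proposition.
\end{remark}

\head{Qualitative logics.}
The logic QCTL$^*$ has the grammar of Section~\ref{sec:games} with two
quantifiers:
\begin{itemize}
\item $s\models\almost(\varphi)$ if $\Pr_s^\sigma(\varphi)=1$ for some strategy
$\sigma$;
\item $s\models\positive(\varphi)$ if $\Pr_s^\sigma(\varphi)>0$ for some strategy
$\sigma$.
\end{itemize}
In QCTL, each temporal operator stands directly under a quantifier. The preorders
of QCTL and QCTL$^*$ are $\preccurlyeq_Q$ and $\preccurlyeq_Q^*$.

\section{Characterization of the Qualitative Preorder on MDPs}
\label{sec:main}

In this section we show that $\almost$ and $\positive$ respect combined
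simulation. Fix MDPs $G,G'$ and a QCTL$^*$ path formula $\varphi$. On words over
$S$, its state subformulas are evaluated in $G$.

\subsection{Profiles and Fair Plays}

We first sort finite words into finitely many interchangeable kinds.

\begin{lemma}\label{lem:profile}
There is a map $u\mapsto[u]$ from $S^+$ to a finite set of \emph{profiles} such
that:
\begin{enumerate}
\item if $[u]=[v]$, then $\last(u)=\last(v)$ and $[uw]=[vw]$ for all $w\in S^*$;
\item if $[u_i]=[v_i]$ for all $i\geq0$ and $u_0u_1\cdots\models\varphi$, then
$v_0v_1\cdots\models\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be the set of subformulas of $\varphi$, where state formulas are not
decomposed further. An \emph{annotation} of a word $s_0s_1\cdots$ is a sequence
$X_0,X_1,\ldots$ of subsets of $F$, with one extra set at the end if the word is
finite. For every letter $s_i$ and every $\gamma\in X_i$ we require:
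\begin{itemize}
\item if $\gamma$ is a state formula, then $s_i\models\gamma$;
\item if $\gamma$ is a conjunction (disjunction) of path formulas, then both (one)
of them lie in $X_i$;
\item if $\gamma=\Next\alpha$, then $\alpha\in X_{i+1}$;
\item if $\gamma$ is $\alpha\U\beta$ or $\alpha\W\beta$, then $\beta\in X_i$, or
else $\alpha\in X_i$ and $\gamma\in X_{i+1}$.
\end{itemize}
An infinite annotation is \emph{accepting} if $\varphi\in X_0$ and, for each
$\alpha\U\beta\in F$, infinitely many $X_i$ contain $\beta$ or omit
$\alpha\U\beta$.

An infinite word satisfies $\varphi$ iff it has an accepting annotation. For one
direction, let $X_i$ consist of the formulas true at position $i$. For the other,
induction on $\gamma$ shows that each $\gamma\in X_i$ is true at position $i$.
Indeed, an until or weak until is passed on, along with $\alpha$, until $\beta$
appears, and acceptance prevents an until from being passed on forever.

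For $u=s_0\cdots s_{n-1}$, let $[u]$ consist of $s_{n-1}$ and the set of triples
\[
\big(X_0,\ \{X_0,\ldots,X_{n-1}\},\ X_n\big)
\]
arising from annotations of $u$. Item~1 holds because the annotations of $uw$ are
obtained by gluing annotations of $u$ and $w$ at a common set. For item~2, take an
accepting annotation of $u_0u_1\cdots$ and replace its part on each $u_i$ by an
annotation of $v_i$ with the same triple. This changes neither $X_0$ nor the sets
that occur infinitely often. \qed
\end{proof}

\head{Closed sets and fair plays.}
For a profile $m=[u]$, item~1 lets us define $\last(m)=\last(u)$ and
$m\cdot w=[uw]$. A set $P$ of profiles is \emph{closed} if every $m\in P$ has an
action $a\in\Av(\last(m))$ such that
\[
m\cdot t\in P\qquad\text{for all } t\in\delta(\last(m),a).
\]
For $z\in S^\omega$, let $\Rec(z)$ be the set of profiles taken by infinitely many
prefixes of $z$. A play is \emph{fair} if $\Rec(z)$ is closed for each of its
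suffixes $z$.

\begin{lemma}\label{lem:fair}
From any state of $G$ and under any strategy, almost every play is fair.
\end{lemma}
\begin{proof}
Fix the position at which the suffix $z$ starts, and a profile $m$ with
$r=\last(m)$. An \emph{occurrence} is a prefix of $z$ with profile $m$.

Let $r$ be a Player-1 state. If there are infinitely many occurrences, then
infinitely many are followed by the same successor $t$. So $m\cdot t\in\Rec(z)$,
and an action leading to $t$ is as required.

Let $r$ be probabilistic, and let $t$ be a successor of probability $p>0$.
Whatever the past, an occurrence is followed by $t$ with probability $p$. After
any given time, the probability that $k$ further occurrences appear and none of
these $k$ is followed by $t$ is thus at most $(1-p)^k$. So, almost surely,
$m\in\Rec(z)$ implies $m\cdot t\in\Rec(z)$.

There are only countably many choices of the position, of $m$ and of $t$. \qed
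\end{proof}

\subsection{Transfer of Strategies}

\noindent{\bf Writing words.}
While playing in $G'$, Player~1 will keep a record over $S$. After each step she
\emph{writes} a state of $G$ that is related to the state just entered. Her moves
and the letters she writes are deterministic functions of the history, so her
moves form an ordinary strategy.

A \emph{route} from $m$ in a set $P$ of profiles is a word $w\in S^+$ such that
$\last(m)\,w$ is a path of $G$ and $m\cdot v\in P$ for every prefix $v$ of $w$.
The next lemma is where the two step conditions work together: (Sim) lets
Player~1 try a route, and (Alt) lets her recover from a failure.

\begin{lemma}\label{lem:retry}
Let $P$ be closed, and for each $m\in P$ let $w_m$ be a route from $m$ in $P$.
Let $m_0\in P$. From any state of $G'$ related to $\last(m_0)$, Player~1 can
almost surely write, in finitely many steps, a word $v\,w_m$ with
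$m=m_0\cdot v\in P$.
\end{lemma}
\begin{proof}
The \emph{current profile} is $n=m_0\cdot v$, where $v$ is the word written so
far. Player~1 keeps $n$ in $P$ and keeps $\last(n)$ related to the current state
$r'$ of $G'$. She makes a series of \emph{attempts}. An attempt that starts at
profile $m$ tries to write $w_m$, and she stops when an attempt succeeds.

Let $t$ be the next letter of the route. By (Sim), she can fix a successor $t'$
of $r'$ related to $t$. If $r'$ is a Player-1 state, she moves to $t'$. Whenever
$t'$ is entered, she writes $t$; then $n\cdot t\in P$ by the definition of a
route.

Otherwise $r'$ is probabilistic and another state $y'\in\delta'(r',\bot)$ is
entered. Let $a$ be the action that closedness provides at $n$. Since $\bot$ is
the only action at $r'$, (Alt) gives a state $y\in\delta(\last(n),a)$ related to
$y'$. She writes $y$ and starts a new attempt at $n\cdot y\in P$.

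Let $\ell$ be the greatest length of the words $w_m$, and let $p\in(0,1]$ be a
lower bound on the positive transition probabilities of $G'$. Each attempt takes
at most $\ell$ steps and, whatever the past, succeeds with probability at least
$p^\ell$. So almost surely some attempt succeeds. \qed
\end{proof}

\head{Good words.}
A word $h\in S^+$ is \emph{good} if, from every state of $G'$ related to
$\last(h)$, Player~1 can almost surely write an infinite word $z$ with
$hz\models\varphi$. By Lemma~\ref{lem:profile}, this depends only on $[h]$.

We use Ramsey's theorem~\cite{Ramsey}: if the two-element subsets of $\mathbb{N}$
are colored with finitely many colors, then some infinite set has all its
two-element subsets of one color.

\begin{lemma}\label{lem:good}
Every fair play of $G$ that satisfies $\varphi$ has arbitrarily long good
prefixes.
\end{lemma}
\begin{proof}
Let the play be $s_0s_1\cdots$, and color each pair $i<j$ by
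$[s_i\cdots s_{j-1}]$. Ramsey's theorem gives a profile $e$ and a factorization
$u_0u_1u_2\cdots$ of the play, with $u_0$ as long as we wish, such that
\[
[u_i\cdots u_j]=e\qquad\text{whenever }1\le i\le j.
\]
We show that $u_0u_1$ is good.

The set $P=\Rec(u_1u_2\cdots)$ contains $e$ and is closed by fairness. There are
finitely many profiles, so beyond some length all prefixes of $u_1u_2\cdots$ have
their profile in $P$. Given $m\in P$, choose a prefix $g$ beyond that length with
$[g]=m$, and extend it to $gd=u_1\cdots u_k$. Then $w_m=d\,u_{k+1}$ is a route
from $m$ in $P$, and $m\cdot d=e$.

Apply Lemma~\ref{lem:retry} to these routes with $m_0=e$, starting from any state
related to $\last(u_0u_1)=\last(e)$. Almost surely Player~1 writes a word
$v\,d\,u_{k+1}$ with $e\cdot vd=e$. This word has the form $xy$ with
\[
e\cdot x=e\qquad\text{and}\qquad[y]=e.
\]
It ends in $\last(e)$, so she can repeat the procedure, again with $m_0=e$.
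Almost surely all these rounds end, and she writes $x_1y_1x_2y_2\cdots$ with
$e\cdot x_i=e=[y_i]$ for all $i$. Now regroup:
\[
u_0u_1\;x_1y_1x_2y_2\cdots\;=\;u_0\,(u_1x_1)\,(y_1x_2)\,(y_2x_3)\cdots.
\]
Every block in parentheses has profile $e$, as do $u_1,u_2,\ldots$\,. By
Lemma~\ref{lem:profile}(2), this word satisfies $\varphi$. \qed
\end{proof}

It remains to reach a good word.

\begin{lemma}\label{lem:transfer}
If all state subformulas of $\varphi$ are preserved, then $\positive(\varphi)$
and $\almost(\varphi)$ are preserved.
\end{lemma}
\begin{proof}
Let $(s,s')\in\C$. Suppose that, from $s'$, Player~1 writes a finite word $w$
such that $sw$ is good. She can then continue so that, almost surely, the play of
$G'$ is related to a word $swz$ satisfying $\varphi$. By Lemma~\ref{lem:mono},
that play satisfies $\varphi$. So it suffices to write such a $w$ with positive
probability in the first case, and with probability~1 in the second.

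\smallskip\noindent\emph{Positive.}
Let $\Pr_s^\sigma(\varphi)>0$. By Lemma~\ref{lem:fair}, some fair play from $s$
satisfies $\varphi$. By Lemma~\ref{lem:good}, it has a good prefix $sw$. This
prefix is related to a finite path from $s'$. Player~1 can follow that path,
writing $w$, with positive probability.

\smallskip\noindent\emph{Almost-sure.}
Let $\Pr_s^\sigma(\varphi)=1$. Let $P$ be the set of profiles of the finite paths
$g$ from $s$ that are consistent with $\sigma$. It is closed, as the actions
$\sigma(g)$ show. For each $m\in P$, choose such a path $g$ with $[g]=m$. It has
positive probability, so by Lemma~\ref{lem:fair} it extends to a play that is
fair, is consistent with $\sigma$, and satisfies $\varphi$. By
Lemma~\ref{lem:good}, this play has a good prefix $g\,w_m$ with $w_m$ non-empty.
The word $w_m$ is a route from $m$ in $P$.

By Lemma~\ref{lem:retry} with $m_0=[s]$, Player~1 almost surely writes a word
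$v\,w_m$ with $[sv]=m$. For the path $g$ chosen for this $m$ we have
$[sv\,w_m]=[g\,w_m]$. Hence $sv\,w_m$ is good. \qed
\end{proof}

\begin{theorem}\label{thm:main}
Any two finite MDPs $G$ and $G'$ satisfy
\[
\C={\preccurlyeq_Q^*}={\preccurlyeq_Q}={\preccurlyeq_C^*}={\preccurlyeq_C},
\]
and a graph algorithm computes this relation in time $O(|G|\cdot|G'|)$. In
particular, the relation on a single MDP is computable in quadratic time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:transfer} and structural induction, every QCTL$^*$ state
formula is preserved. Thus
$\C\subseteq{\preccurlyeq_Q^*}\subseteq{\preccurlyeq_Q}$.

When action $a$ is played at $s$, the next states of positive probability are
exactly those in $\delta(s,a)$. So for a state formula $\psi$, the formula
$\almost(\Next\psi)$ is equivalent to $\one(\Next\psi)$, and
$\positive(\Next\psi)$ is equivalent to $\both(\Next\psi)$.
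Lemma~\ref{lem:converse} therefore gives ${\preccurlyeq_Q}\subseteq\C$.
Theorems~\ref{thm:games} and~\ref{thm:time} give the rest. \qed
\end{proof}

\head{Concluding remarks.}
The proof shows why the values of the probabilities do not matter. In $G$, they
serve only to supply fair winning plays, from which finitely many routes are
extracted. In $G'$, they serve only to ensure that an attempt at one of these
routes eventually succeeds. Both steps use nothing about the probabilities except
that they are positive.

\end{document}
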